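# Optimal efficiency and nearly optimal robust speed in the formation of stable tetratomic molecules from ultracold atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent assembly from ultracold atoms is a promising route to quantum gases of polyatomic molecules. Existing proposals for tetratomic molecules test selected pulses numerically and leave the best possible performance unknown. Here we determine it for the mean-field atom–trimer–tetramer model. We first find, in closed form, the largest yield of stable tetramers at a given pump fluence and trimer decay rate. An error $\varepsilon$ costs a fluence of order $1/\varepsilon$, against at least $1/\varepsilon^2$ when trimers are kept scarcer than atoms by a fixed factor. We then construct, for the lossless resonant model, one bounded pulse sequence that reaches error $\varepsilon$ for all independent laser amplitude errors in any prescribed range. The shortest duration of such a sequence is $[\ln(1/\varepsilon)]^{1+o(1)}$. The recently proposed pulses for generalized stimulated Raman exact passage need a time of order at least $1/\varepsilon$, even without amplitude errors.

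## I. INTRODUCTION

Ultracold polyatomic molecules are of interest for cold chemistry, precision measurement and many-body physics. One proposed way to make them is to bind condensed atoms coherently, one association at a time. Generalizations of stimulated Raman adiabatic passage (STIRAP) have been developed for trimers [1], tetramers [2] and larger complexes [3].

Dorier *et al.* replaced adiabatic following by inverse engineering in their nonlinear stimulated Raman exact passage (STIREP) [4]. Zhang, Wang and Dou extended STIREP to tetramers and added a five-level transfer to a stable state [5]. With decay neglected, they obtained a conversion efficiency of 0.9899 and tested amplitude errors of ±10% numerically. Later work has improved transfer along linear chains [6,7].

More is known for diatomic molecules. Zhu *et al.* found a logarithmic speed limit in the lossless case and showed that the optimal order is pump before Stokes [8]. Robust pulses for a nonlinear two-level model have been designed numerically [9]. Tetramers pose a further difficulty, because the second association consumes one atom per trimer and any imbalance between the two remains unconverted. To our knowledge, neither the optimal efficiency with decay nor a robustness guarantee is known for this system.

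The purpose of this paper is to supply both. The main idea is to balance the numbers of atoms and trimers before the Stokes field is applied. This is optimal in the presence of decay, and it can be done almost exponentially accurately without knowing the pump strength.

Section II derives the limits on efficiency and speed and compares them with STIREP. Section III constructs the robust sequence. Section IV concludes, and the appendices contain the longer proofs.

## II. EXACT LIMITS ON THE CONVERSION OF ATOMS INTO STABLE TETRAMERS

### A. Model and Method

We join the two models of Ref. [5]. The amplitudes $\psi_a$ and $\psi_m$ describe atoms and trimers. The amplitudes $\psi_1,\dots,\psi_5$ describe tetramer levels, of which the last is the target. They obey

$$
\begin{aligned}
i\dot\psi_a&=E_a\psi_a-3\Omega_1^*\psi_m\psi_a^{*2}+\Omega_2^*\psi_1\psi_m^*,\\
i\dot\psi_m&=(E_m-i\gamma)\psi_m-\Omega_1\psi_a^3+\Omega_2^*\psi_1\psi_a^*,\\
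i\dot\psi_1&=(E_1-i\gamma_1)\psi_1+\Omega_2\psi_m\psi_a+\Omega_3^*\psi_2,\\
i\dot\psi_j&=(E_j-i\gamma_j)\psi_j+\Omega_{j+1}\psi_{j-1}+\Omega_{j+2}^*\psi_{j+1},
\end{aligned}\tag{1}
$$

for $j=2,\dots,5$, with $\Omega_7=0$. Here $\Omega_1$ is the pump, $\Omega_2$ is the Stokes field, and all fields may be phase modulated. The real shifts $E$ contain the detunings and the elastic collision terms. Along a known trajectory they can be removed by resonance locking [4,5]. The factor 3 in the first line follows Eq. (2) of Ref. [5] and is needed for number conservation.

Initially $\psi_a=1$. The efficiency at the final time $T$ is $\eta=4|\psi_5(T)|^2$.

Let $X=|\psi_a|^2$, $M=|\psi_m|^2$ and $\Lambda=2\gamma\int_0^tM\,dt'$. Let $Q$ count the tetramers in all levels, including those that have decayed, so that $\eta\le4Q(T)$. Define the currents $J_1=-\mathrm{Im}(\Omega_1\psi_m^*\psi_a^3)$ and $J_2=\mathrm{Im}(\Omega_2\psi_1^*\psi_m\psi_a)$. Equation (1) gives

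$$
\dot X=-6J_1-2J_2,\qquad \dot M=2J_1-2J_2-2\gamma M,\qquad \dot Q=2J_2,\tag{2}
$$

$$
X+3M+4Q+3\Lambda=1,\qquad |J_1|\le|\Omega_1|X^{3/2}M^{1/2},\qquad |J_2|\le|\Omega_2|(XMQ)^{1/2}.\tag{3}
$$

These relations hold for arbitrary shifts $E$.

*Upper bound.* Suppose that the pump fluence $\int|\Omega_1|^2dt$ is at most $F$. The Stokes field does not change $x^2=X+Q$. Since $X\le x^2$,

$$
\left|\frac{d}{dt}\frac1x\right|=\frac{3|J_1|}{x^3}\le3|\Omega_1|\sqrt M .
$$

The Cauchy–Schwarz inequality gives $1/x-1\le3\sqrt{F\Lambda/2\gamma}$. By Eq. (3), $M+Q=(1-x^2)/3-\Lambda$. Therefore

$$
Q\le\min\{x^2,b(x)\},\qquad b(x)=\frac{1-x^2}{3}-\frac{2\gamma}{9F}\Big(\frac1x-1\Big)^2.\tag{4}
$$

*Pulses that reach the bound.* Fix $x\in(0,1)$ with $b(x)>0$. Lock the resonance and write $\psi_a=a$, $\psi_m=im$, $\psi_1=c$, with $a,m,c$ real. With the pump alone,

$$
\dot a=-3\Omega_1ma^2,\qquad \dot m=\Omega_1a^3-\gamma m.\tag{5}
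$$

Equality in the Cauchy–Schwarz step requires $\Omega_1=km$. Take $k=3Fx/(1-x)$. Equation (5) then has the solution

$$
m^2=\frac{(1-a)[ka(1+a)-2\gamma]}{3ka},\qquad \dot a=-a(1-a)[ka(1+a)-2\gamma].\tag{6}
$$

At $a=x$ this gives $m^2=b(x)>0$, so the bracket is positive on $[x,1]$. The solution leaves $a=1$ exponentially at $t=-\infty$, and we stop it at $a=x$. Since $d(1/a)/dt=3km^2$, its fluence is $k(1/x-1)/3=F$. The pulse is integrable, so by Gronwall's inequality cutting off its remote front changes the final state arbitrarily little.

Next apply a Stokes pulse short enough that decay and shifts are negligible. It conserves $a^2+c^2$ and $m^2+c^2$, and

$$
\dot c=\Omega_2\sqrt{(x^2-c^2)(b-c^2)}.\tag{7}
$$

Thus $c^2$ can be brought arbitrarily close to $\min\{x^2,b(x)\}$. Four short inverting pulses move this population to level 5.

### B. Result and Discussion

**Theorem 1 (optimal efficiency).** *Let $\gamma>0$. For any collision terms and tetramer decay rates, the supremum of $\eta$ over all fields, detunings and durations with pump fluence at most $F$ is*

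$$
\eta_*=4\max_{0<x\le1}\min\{x^2,b(x)\}.
$$

*Let $x_c=0.4698\ldots$ be the root of $x^3-5x^2+1$ in $(0,1)$. For $\eta_*\ge4x_c^2\approx0.883$,*

$$
\boxed{\;F=\frac{2\gamma\,(2-\sqrt{\eta_*})^2}{3\,\eta_*(1-\eta_*)}\;}\tag{8}
$$

*For smaller efficiencies, $F=2\gamma(1-x)/(3x^4)$ and $\eta_*=\frac43(1-x)(1+x-x^2)$, with $x_c<x<1$.*

*Proof.* Equations (4)–(7) establish the first statement. The function $b$ is concave. Its maximum lies at the point $x_0$ with $F=2\gamma(1-x_0)/(3x_0^4)$, and there $b(x_0)=(1-x_0)(1+x_0-x_0^2)/3$. Hence $b(x_0)\le x_0^2$ exactly when $x_0\ge x_c$, and in that case $x_0$ is optimal. Otherwise the optimum is the unique crossing $b(x)=x^2$ in $(x_0,1)$. Substituting $x=\sqrt{\eta_*}/2$ in this equation gives Eq. (8). ∎

The same relations give the speed limit.

**Theorem 2 (speed limit).** *If $|\Omega_1|\le G_1$ and $|\Omega_2|\le G_2$, every protocol satisfies*

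$$
1-\eta\ \ge\ \frac{e^{-G_2T}}{1+3\sqrt3\,G_1/(4G_2)}.\tag{9}
$$

*Without decay, and with fixed bounds on all fields, the minimum time to reach $\eta=1-\varepsilon$ is $G_2^{-1}\ln(1/\varepsilon)+O(1)$.*

*Proof.* Put $Y=X+M+\Lambda$, so that $Y(0)=1$, $\dot Y=-4J_1-4J_2$ and $Y(T)\le1-\eta$. We have $Q\le1/4$, $\sqrt{XM}\le Y/2$ and $X^{3/2}M^{1/2}\le3\sqrt3\,Y^2/16$. It follows that

$$
\frac{d}{dt}\frac1Y\le\frac{G_2}{Y}+\frac{3\sqrt3}{4}G_1,
$$

which integrates to Eq. (9).

For $\gamma=0$, Eq. (5) gives $d(m/a)/dt=\Omega_1$. A pump of unit area therefore produces $a=m=1/2$. By Eq. (7), a Stokes pulse of area $A_2$ then yields $4c^2=\tanh^2(A_2/2)\ge1-4e^{-A_2}$. The transfer to level 5 takes a fixed time. ∎

The Stokes step here is the separatrix motion known from the diatomic problem [8,9].

We now compare with protocols that suppress the trimer. Suppose that $M\le\kappa X$ throughout, with $0<\kappa<1$, and that $\eta\ge1-\varepsilon$. The imbalance $D=X-M$ satisfies

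$$
D\ge(1-\kappa)X,\qquad D(0)=1,\qquad D(T)\le\varepsilon,\qquad \dot D\ge-8|\Omega_1|X^{3/2}M^{1/2}.
$$

Consequently

$$
\frac{d}{dt}D^{-1}\le\frac{8\sqrt\kappa\,|\Omega_1|}{(1-\kappa)^2},\qquad \frac{d}{dt}D^{-1/2}\le\frac{4|\Omega_1|\sqrt M}{(1-\kappa)^{3/2}}.
$$

We integrate both inequalities, using Cauchy–Schwarz and $\Lambda\le\varepsilon/3$ in the second. The pump area $A_1=\int|\Omega_1|dt$ and the fluence then obey

$$
A_1\ge\frac{(1-\kappa)^2}{8\sqrt\kappa}\Big(\frac1\varepsilon-1\Big),\qquad F\ge\frac{3\gamma}{8}(1-\kappa)^3\,\frac{(1-\sqrt\varepsilon)^2}{\varepsilon^2}.\tag{10}
$$

The worked example of Ref. [5] has $M/X<0.54$. The table evaluates Eqs. (8) and (10) for $\kappa=0.54$.

| $\varepsilon$ | Optimal $F/\gamma$ | $F/\gamma$ if $M\le0.54X$ | $A_1$, lossless two-pulse scheme | $A_1$ if $M\le0.54X$ |
|---|---|---|---|---|
| $10^{-2}$ | 68 | $>295$ | 1 | $>3.5$ |
| $10^{-3}$ | 668 | $>3.4\times10^4$ | 1 | $>35$ |
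| $10^{-4}$ | 6668 | $>3.5\times10^6$ | 1 | $>359$ |

Retuning the two shape parameters of Ref. [5] does not avoid the $1/\varepsilon$ law. That lossless family has $X=\cos^2\phi\cos^2\theta$, $M=\frac13\sin^2\phi$ and $\phi^2\propto\theta(\pi/2-\theta)$. Let $\varrho_f$ and $\phi_f$ be the final values of $\pi/2-\theta$ and $\phi$, so that $\varepsilon\sim\varrho_f^2+\phi_f^2$ as $\varepsilon\to0$. On the last stretch, $\pi/2-\theta=y\varrho_f$ with $1\le y\le2$, we have

$$
X+M=O(\varepsilon),\qquad D=\varrho_f^2y^2-\tfrac13\phi_f^2y+o(\varepsilon).
$$

This quadratic varies by at least a constant times $\varepsilon$, while $|\dot D|=O(|\Omega_1|\varepsilon^2)$. Hence $A_1\ge\mathrm{const}/\varepsilon$. With a bounded pump, the duration obeys the same law.

## III. UNIFORMLY ROBUST FORMATION OF STABLE TETRAMERS

### A. Model and Method

Let each field now be multiplied by an unknown constant, $\Omega_j\to\lambda_j\Omega_j$. The six factors lie independently in $J=[\lambda_-,\lambda_+]$, where $0<\lambda_-<\lambda_+$ are arbitrary. This covers intensity errors and, in the local density approximation, the dependence $\Omega_1\propto n$, $\Omega_2\propto\sqrt n$ on the density $n$.

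The simple two-pulse scheme is fragile. Its pump produces $m/a=\lambda_1$, so a 10% excess limits $\eta$ to 0.864. We need a pump sequence that produces $X=M=1/4$ for every $\lambda\equiv\lambda_1\in J$.

We first set all shifts and decay rates to zero, as in the robustness tests of Ref. [5], and restore them in Theorem 3(b). Time is measured in units of $1/G$, where $G$ bounds the fields. We fix $\alpha\in(0,1)$. Constants denoted by $C$ are uniform in $\lambda_j\in J$ and do not depend on the pulse duration.

With only the pump on, put

$$
q+ip=\psi_me^{-3i\arg\psi_a},\qquad I=q^2+p^2=M,\qquad \Omega_1=-(u+iw).
$$

Equation (1) reduces to $\dot q=\partial_p\mathcal H$, $\dot p=-\partial_q\mathcal H$, with

$$
\mathcal H=\lambda(uU+wW),\qquad U=qh(I),\quad W=ph(I),\quad h(I)=(1-3I)^{3/2}.\tag{11}
$$

The function $U$ has a nondegenerate maximum at $P=(1/\sqrt{12},0)$. Under a constant real pump, $P$ is an equilibrium for every $\lambda$, but the frequency of small oscillations about it is proportional to $\lambda$. We can therefore gather the whole ensemble at $P$ and then address its members by frequency.

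The pump sequence has three parts. The first takes the initial state $(0,0)$ to $P$.

**Lemma 1.** *For large $T_0$, a bounded chirped pump of duration $T_0$ takes $(0,0)$ to within $Ce^{-T_0^\alpha}$ of $P$ for all $\lambda\in J$.*

The last part is a fixed composite pulse that takes $P$ approximately to the balanced circle $I=1/4$. Let $J'\subset(0,\infty)$ be a compact interval containing $J$ in its interior.

**Lemma 2.** *There are a complex neighborhood $\mathcal N$ of $J'\times\{P\}$ and a $\lambda$-independent real-analytic map $\Psi$, holomorphic on $\mathcal N$, with*

$$
\Psi(P)=(\tfrac12,0),\qquad d(I\circ\Psi)(P)=c_0\,dq,\quad c_0\ne0.
$$

*For every $\delta>0$, some finite sequence of resonant square pump pulses has an evolution map $\Psi_\lambda$ that is holomorphic on $\mathcal N$ and satisfies $|\Psi_\lambda-\Psi|\le\delta$ there.*

The middle part is a weak modulation that cancels the error of $\Psi_\lambda$ in advance.

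**Lemma 3.** *Fix a sufficiently small $\delta$ in Lemma 2. There is a real function $v$ on $[0,\infty)$, with $|v|\le1$, that has the following property. Apply $u=1$, $w=v(s)$ for a long duration $T_0$, where $s$ is the time remaining, and then apply $\Psi_\lambda$. Every initial point within $Ce^{-T_0^\alpha}$ of $P$ ends with $|I-1/4|\le C'e^{-T_0^\alpha}$, for all $\lambda\in J$.*

The proofs are in Appendices A–C. Neither $\Psi_\lambda$ nor $v$ depends on the desired accuracy, which is set by $T_0$ alone. Scaling down the amplitudes and stretching the durations by a constant factor enforces $|\Omega_1|\le G$.

A constant Stokes pulse follows. Its phase is irrelevant because $\psi_1=0$ when it starts.

Finally, each of the four tetramer transitions is inverted by a known composite sequence. If a resonant pulse fails to invert a two-level system with probability $P_f$, then $N=3^l$ copies with suitable phases, independent of the amplitude, fail with probability $P_f^N$ [10,11]. We choose the single-pulse area so that $P_f=\cos^2[\pi\lambda_j/(\lambda_-+\lambda_+)]$, which is uniformly below 1 on $J$. No adiabatic elimination is involved.

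### B. Result and Discussion

**Theorem 3 (robust formation).** *Fix $0<\lambda_-<\lambda_+$ and $0<\alpha<1$.*

*(a) Let all shifts and decay rates vanish. For every $\varepsilon\in(0,1/2)$ there is a pulse sequence with $|\Omega_j|\le G$ and duration*

$$
T\le\frac CG\Big(\ln\frac1\varepsilon\Big)^{1/\alpha}\tag{12}
$$

*that gives $\eta\ge1-\varepsilon$ for all $(\lambda_1,\dots,\lambda_6)\in J^6$.*

*(b) Let all shifts and decay rates be unknown but at most $\Gamma$ in absolute value, with $0<\Gamma\le G/2$. For every $\nu<\nu_0=2\lambda_-/(\lambda_-+\lambda_+)$, a sequence of the same form, with duration at most $CG^{-1}[\ln(G/\Gamma)]^{1/\alpha}$, gives*

$$
1-\eta\le C_\nu(\Gamma/G)^\nu\tag{13}
$$

*on all of $J^6$.*

Appendix D derives the theorem from the three lemmas.

Theorem 2 applies to each member of the ensemble and gives $T\ge[\ln(1/\varepsilon)-C]/(\lambda_-G)$. Since $\alpha$ may be arbitrarily close to 1, the minimum time for uniformly robust conversion is

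$$
T_{\rm rob}(\varepsilon)=G^{-1}\big[\ln(1/\varepsilon)\big]^{1+o(1)}\qquad(\varepsilon\to0).\tag{14}
$$

An arbitrarily wide range of amplitude errors thus leaves the exponent of the speed limit unchanged. In contrast, the STIREP family of Ref. [5] needs a time of order at least $1/(G\varepsilon)$ at the single point $\lambda_j=1$.

Part (b) requires no resonance locking. Its sequence has fluence $F\le G^2T$, so its error is $O[(\Gamma/F)^\nu]$ for every $\nu<\nu_0$. For errors of ±10%, $\nu_0=0.9$. The exponent 1 of Theorem 1 cannot be exceeded, and Eq. (10) limits trimer-suppressing protocols to the exponent $1/2$. For $\lambda_+/\lambda_-<3$ and fixed $\Gamma/\gamma$, the robust sequence therefore outperforms all such protocols at large fluence, even perfectly calibrated ones.

## IV. CONCLUSIONS AND OUTLOOKS

We have determined the limits on efficiency and speed for the formation of stable tetramers in the model of Ref. [5]. The main results are as follows. (i) The optimal yield with decay is known exactly at every pump fluence, and explicit pulses approach it. (ii) The minimum time is logarithmic in the error, with a sharp coefficient. (iii) Robustness against arbitrary ranges of independent amplitude errors is possible in nearly logarithmic time. (iv) No coupling beyond those of the original model is needed.

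All statements concern mean-field theory. Theorem 1 leaves the Stokes and tetramer fields unconstrained, and its high-efficiency pulses need a peak pump Rabi frequency well above $\gamma$. Theorem 3 is asymptotic: we have not evaluated its constants, which may be large. It remains open whether the $o(1)$ in Eq. (14) can be removed, and whether the exponent in Eq. (13) can be raised to 1.

## APPENDIX A: PROOF OF LEMMA 1

We use the superadiabatic iteration [12] with Gevrey switching [13], adapted to a nonlinear equilibrium.

In the frame rotating with the pump phase, a chirp gives

$$
\mathcal H=\lambda U\sin\vartheta-I\cos\vartheta.
$$

The accumulated phase does not depend on $\lambda$, and we take it as the reference for later pulses. On $p=0$, the equilibrium condition is

$$
\lambda\sin\vartheta\,(1-12q^2)\sqrt{1-3q^2}=2q\cos\vartheta .
$$

It has a unique root in $[0,1/\sqrt{12}]$, which moves from $(0,0)$ to $P$ as $\vartheta$ goes from 0 to $\pi/2$. On this segment $U_{qp}=0$, $U_{qq}\le0$ and $U_{pp}\le0$. At $P$, $U_{qq}=-6$ and $U_{pp}=-9/4$. The Hessian of $\mathcal H$ is therefore uniformly negative definite along the path.

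Fix $\beta$ with $1<\beta<1/\alpha$. Let $\vartheta(\tau)\in[0,\pi/2]$, with $\tau=t/T_0\in[0,1]$, equal 0 near $\tau=0$ and $\pi/2$ near $\tau=1$. Choose it in the Gevrey class $\beta$, that is, $|\vartheta^{(j)}|\le C^{j+1}(j!)^\beta$.

Write $z=(q,p)$, and let $V(z,\vartheta)$ be the Hamiltonian vector field. The equation $V(z,\vartheta)=y$ has an analytic solution $z=Z(y,\vartheta)$ for small $y$, with $Z(0,\vartheta)$ the equilibrium. Define

$$
z_0=Z(0,\vartheta),\qquad z_{l+1}=Z(z_l'/T_0,\vartheta),
$$

where the prime denotes $d/d\tau$.

The norms

$$
|f|_\rho=\sum_{j\ge0}\frac{\rho^j}{(j!)^\beta}\sup_\tau|f^{(j)}|
$$

are submultiplicative by the Leibniz rule. Composition with an analytic function preserves the Gevrey class. Hence, for a small fixed $\rho_0$, the Taylor coefficients of $Z$ in $y$ obey geometric bounds in $|\cdot|_{\rho_0}$. It follows that $Z$ is Lipschitz in $y$ on a fixed ball, uniformly in all norms with $\rho\le\rho_0$.

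For $\rho_l=\rho_0(1-l/2n)$ and $l<n$, termwise comparison gives $|f'|_{\rho_{l+1}}\le Cn^\beta|f|_{\rho_l}$. Take $n=\lfloor c_1T_0^{1/\beta}\rfloor$ with $c_1$ small. By induction, the arguments $z_l'/T_0$ stay in the ball, $z_1-z_0$ is small, and

$$
|z_{l+1}-z_l|_{\rho_{l+1}}\le e^{-1}|z_l-z_{l-1}|_{\rho_l}.
$$

Thus $z_n$ is close to $z_0$, has a bounded derivative, and satisfies

$$
z_n'/T_0-V(z_n,\vartheta)=(z_n-z_{n-1})'/T_0=O(e^{-n}).
$$

Near both endpoints $\vartheta$ is constant, so $z_n=z_0$ there.

Let $\Delta=z-z_n$ be the deviation of the true solution, and let $S(\tau)$ be the Hessian at $z_n$. The linearized Hamiltonian flow conserves the positive form $-\Delta^{\mathsf T}S\Delta$ at frozen $\tau$. Hence

$$
\frac{d}{dt}(-\Delta^{\mathsf T}S\Delta)=O\big(|\Delta|^2/T_0+|\Delta|^3+e^{-n}|\Delta|\big).\tag{A1}
$$

Gronwall's inequality and a continuity argument give $|\Delta|\le CT_0e^{-n}$ on $[0,T_0]$. Since $1/\beta>\alpha$, this is $O(e^{-T_0^\alpha})$. ∎

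## APPENDIX B: PROOF OF LEMMA 2

We follow the Lie-bracket approach to ensemble control [14,15]. Let $\mathfrak L$ be the real Lie algebra generated by $\lambda U$ and $\lambda W$ under the Poisson bracket. Put $r(I)=I(1-3I)^3=U^2+W^2$. For functions $f$ and $g$ of $I$, direct calculation gives

$$
\begin{aligned}
&\{U,W\}=r',\qquad \{fU,W\}+\{U,fW\}=2(fr)',\\
&\{g,fU\}=-2g'fW,\qquad \{g,fW\}=2g'fU.
\end{aligned}
$$

Therefore $\mathfrak L$ contains, in turn, $\lambda^2r'$, the pair $\lambda^3r''U$ and $\lambda^3r''W$, and $\lambda^4(rr'')'$.

Set $g_1=r''$ and $g_2=(rr'')''$. Bracketing with $\lambda^2r'$ or $\lambda^4(rr'')'$ multiplies a pair $(fU,fW)$ by $\lambda^2g_1$ or $\lambda^4g_2$, up to constants and exchange of the two members. Hence $\lambda\,\Pi(y)W\in\mathfrak L$ for every real polynomial $\Pi$, where

$$
y=\lambda^8(g_1^4+g_2^2).
$$

The only zero of $g_1=-18(1-3I)(1-6I)$ in $[0,1/4]$ is $I=1/6$. There $r=1/48$, $r'=-1/4$, $r'''=54$ and $r''''=-648$, so

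$$
g_2=2r'r'''+rr''''=-81/2\ne0.
$$

Thus $y$ ranges over a compact subset of $(0,\infty)$ for $\lambda\in J'$ and $0\le I\le1/4$. The Taylor polynomials of $y^{-1/8}$ about a large positive point converge uniformly on a complex neighborhood of this set. Elements of $\mathfrak L$ therefore converge to the $\lambda$-independent Hamiltonian

$$
K=(g_1^4+g_2^2)^{-1/8}\,W,
$$

uniformly on a fixed complex neighborhood of $J'\times[1/\sqrt{12},1/2]\times\{0\}$.

The flow of $K$ preserves the line $p=0$ and has $\dot q>0$ on this segment. It carries $P$ to $(1/2,0)$ in a finite time, and we let $\Psi$ be the corresponding map. This map commutes with $p\to-p$ and is a local diffeomorphism of the line. Hence $d(I\circ\Psi)(P)=c_0\,dq$ with $c_0\neq0$.

By continuous dependence, the flows of the approximating elements converge to $\Psi$ on a fixed smaller neighborhood $\mathcal N$. For each such element, with vector field $V$, nested group commutators give a product of flows of $\pm\lambda U$ and $\pm\lambda W$ equal to $\mathrm{id}+tV+o(t)$, uniformly on complex compact sets. Iterating this product is a consistent Euler scheme, so it converges uniformly on $\mathcal N$ to the flow of $V$. Every factor is a resonant square pump pulse. ∎

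## APPENDIX C: PROOF OF LEMMA 3

Fourier analysis about a common equilibrium is a standard tool for linear spin ensembles [16]. Here the nonlinear terms must be controlled over long times. We do this with a weight that couples the Fourier variable to the time remaining.

*Equations near $P$.* Let $z=(\xi,p)$ with $\xi=q-1/\sqrt{12}$. For $u=1$ and $w=v$,

$$
\dot z=\lambda\big[Lz+v\,\mathbf e+N(z)+vB(z)\big],\qquad
L=\begin{pmatrix}0&-9/4\\6&0\end{pmatrix},\quad \mathbf e=\begin{pmatrix}h_P\\0\end{pmatrix},
$$

where $h_P=(3/4)^{3/2}$. The analytic functions $N=O(|z|^2)$ and $B=O(|z|)$ do not depend on $\lambda$. The eigenvalues of $L$ are $\pm i\omega$, with $\omega^2=27/2$.

Take a real cutoff $\chi$ of Gevrey class $\beta$, with $1<\beta<1/\alpha$, supported in $J'$ and equal to 1 on $J$. For all real $\lambda$, consider

$$
z(s)=\int_s^\infty e^{\lambda L(s'-s)}\,\lambda\chi(\lambda)\big[v\,\mathbf e+N(z)+vB(z)\big](s')\,ds'.\tag{C1}
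$$

For $\lambda\in J$, a solution is a true trajectory, parametrized by the time remaining $s$.

*Weighted norms.* For $f(\lambda)=\int\hat f(\tau)e^{i\omega\lambda\tau}d\tau$, define

$$
\|f\|_s=\int|\hat f(\tau)|\,e^{(|\tau|+s)^\alpha}d\tau .
$$

For $\tau_1,\tau_2,s\ge0$, concavity gives $(\tau_1+\tau_2+s)^\alpha+s^\alpha\le(\tau_1+s)^\alpha+(\tau_2+s)^\alpha$. Together with subadditivity, this yields, for $s'\ge s$,

$$
\begin{aligned}
&\|fg\|_s\le e^{-s^\alpha}\|f\|_s\|g\|_s,\qquad \|fg\|_s\le\|f\|_0\|g\|_s,\qquad \|f\|_s\le e^{s^\alpha}\|f\|_0,\\
&\|e^{\pm i\omega\lambda(s'-s)}f\|_s\le\|f\|_{s'},\qquad \sup_\lambda|f|\le e^{-s^\alpha}\|f\|_s .
\end{aligned}\tag{C2}
$$

If $g$ is bounded and holomorphic on a fixed neighborhood of $J'$, then $\chi g$ is Gevrey. Its Fourier transform is bounded by $C\sup|g|\,e^{-c_2|\tau|^{1/\beta}}$ for some $c_2>0$, so

$$
\|\chi g\|_0\le C\sup|g|.\tag{C3}
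$$

*Solution for a given $v$.* Put

$$
\|v\|=\int_0^\infty|v(s)|e^{s^\alpha}ds,\qquad \|z\|_*=\sup_{s\ge0}\|z(s)\|_s.
$$

The entries of $e^{\lambda Lt}$ are constant combinations of $e^{\pm i\omega\lambda t}$. Expand $N$ and $B$ in power series and apply Eq. (C2). For small $\|z\|_*$, the right side of Eq. (C1) has $*$-norm at most

$$
C\Big(\|v\|+\|z\|_*^2\int_0^\infty e^{-s^\alpha}ds+\|v\|\,\|z\|_*\Big).
$$

The same estimates for differences give a Lipschitz constant $C(\|v\|+\|z\|_*)$ in $z$.

For small real $v$, the contraction principle now gives a real solution with $\|z\|_*\le C\|v\|$, Lipschitz in $v$. Its first component at the end of the pulse is

$$
\xi(0)=h_P\lambda\chi(\lambda)\int_0^\infty v(s)\cos(\omega\lambda s)\,ds+R(v).\tag{C4}
$$

Here $R(0)=0$ and $\|R(v)-R(\tilde v)\|_0\le C(\|v\|+\|\tilde v\|)\|v-\tilde v\|$.

*Choice of $v$.* By Lemma 2,

$$
I\circ\Psi_\lambda(P+z)-\tfrac14=c_0\xi+\Theta(z)+\mathcal E(\lambda,z).\tag{C5}
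$$

The function $\Theta=O(|z|^2)$ is independent of $\lambda$ and $\delta$. The function $\mathcal E$ is holomorphic and $O(\delta)$ on a fixed neighborhood. Define

$$
f_v=-\frac{\chi(\lambda)}{c_0h_P\lambda}\Big[c_0R(v)+\Theta\big(z(0)\big)+\chi(\lambda)\,\mathcal E\big(\lambda,z(0)\big)\Big].
$$

Apply Eq. (C3) to each Taylor coefficient of $\mathcal E$ in $z$, using Cauchy's estimates. This shows that $\|f_v\|_0\le C(\|v\|^2+\delta)$, and that $v\mapsto f_v$ has Lipschitz constant $C(\|v\|+\delta)$. The constant $C$ does not depend on $\delta$.

Set $(\mathcal Tv)(s)=4\,\mathrm{Re}\,\hat f_v(s)$ for $s\ge0$. Since $f_v$ is real, $\|\mathcal Tv\|\le2\|f_v\|_0$, and the same bound holds for differences. The cosine transform of $\mathcal Tv$ is $f_v(\lambda)+f_v(-\lambda)$, which equals $f_v(\lambda)$ for $\lambda>0$.

For small $\delta$, $\mathcal T$ is a contraction on a ball of radius $O(\delta)$. At its fixed point, Eq. (C4) makes the right side of Eq. (C5) vanish **exactly** at $z=z(0)$, for every $\lambda\in J$. Also $\sup|v|\le C\int|f_v|\,d\lambda=O(\delta)$, so $|v|\le1$.

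*Finite duration.* By Eq. (C2), the reference trajectory satisfies $|z(s)|\le Ce^{-s^\alpha}$. A trajectory started at $s=T_0$ as in the lemma therefore has an initial deviation $\Delta=O(e^{-T_0^\alpha})$. It obeys

$$
\dot\Delta=\lambda L\Delta+O\big[(|z|+|v|+|\Delta|)\,|\Delta|\big].\tag{C6}
$$

The linear flow preserves the form $3\xi^2+9p^2/8$, and $|z|+|v|$ is integrable. Gronwall's inequality and a continuity argument give $\Delta=O(e^{-T_0^\alpha})$ throughout. The fixed map $\Psi_\lambda$ is Lipschitz, which completes the proof. ∎

## APPENDIX D: PROOF OF THEOREM 3

Put $\mu=\Gamma/G$, with $\mu=0$ in part (a). Take $T_0$ large with $\mu T_0^3$ small, and set

$$
\sigma=e^{-T_0^\alpha}+\mu T_0^2 .
$$

All stages below have a total duration $O(T_0)$.

*Pump stage.* The tetramer amplitudes remain zero, and the norm $\mathcal R=X+3M$ is $1-O(\mu T_0)$. The normalized amplitudes $\psi/\sqrt{\mathcal R}$ obey the ideal equations with $\lambda$ replaced by $\lambda\mathcal R$, plus terms of order $\mu$. The reduced system (11) thus acquires a forcing of order $\mu T_0$.

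Inserted in Eqs. (A1) and (C6), this forcing adds a deviation $O(\mu T_0^2)$. The cubic term in Eq. (A1) and the quadratic term in Eq. (C6) remain negligible because $T_0\sigma$ is small. Lemmas 1–3 then give

$$
X=\tfrac14+O(\sigma),\qquad M=\tfrac14+O(\sigma).
$$

*Stokes stage.* Apply $\Omega_2=1$ for the time

$$
A_2=\frac{2\ln(1/\sigma)}{\lambda_-+\lambda_+}.
$$

Compare the solution with the balanced one that has the same initial phases. The latter has moduli

$$
a=m=\tfrac12\,\mathrm{sech}(\lambda_2t/2),\qquad c=\tfrac12\tanh(\lambda_2t/2).
$$

The vector field is quadratic and $c\le1/2$. The Euclidean norm of the deviation therefore satisfies

$$
\frac{d|\Delta|}{dt}\le\lambda_2\big(\tfrac12+Ca+C|\Delta|\big)|\Delta|+C\mu .
$$

Since $a$ is integrable, $|\Delta|\le C\sigma e^{\lambda_+A_2/2}=C\sigma^{\nu_0/2}$. The quadratic term is negligible because $A_2\sigma^{\nu_0/2}\to0$. At the end of the pulse,

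$$
1-4|\psi_1|^2=X+3M+O(\mu T_0)\le C\big(e^{-\lambda_-A_2}+\sigma^{\nu_0}+\mu T_0\big)\le C\sigma^{\nu_0}.
$$

*Tetramer stage.* With $N=O(\ln(1/\sigma))$ pulses per transition, each ideal inversion fails with probability at most $\sigma$. The evolution is linear apart from the bounded shifts, so shifts and decay change the amplitudes by $O(\mu T_0)$. Altogether,

$$
1-\eta\le C\big(e^{-T_0^\alpha}+\mu T_0^2\big)^{\nu_0}\qquad\text{uniformly on }J^6 .
$$

For part (a), take $T_0$ to be a sufficiently large constant times $[\ln(1/\varepsilon)]^{1/\alpha}$. For part (b) with small $\mu$, take $T_0=[\ln(1/\mu)]^{1/\alpha}$ and absorb the logarithms by lowering the exponent from $\nu_0$ to $\nu$. For the remaining $\mu$, Eq. (13) holds after enlarging $C_\nu$. ∎
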